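\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textsc{Positive Gaussian Maps Beyond Transposition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
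Bosonic Gaussian channels and their compositions with the transposition are positive maps. We show that they are not the only positive Gaussian maps. For every $n$ and every gain, there is a one-mode Gaussian channel that is not entanglement breaking, but whose $n$-th tensor power sends every state, Gaussian or not, to a state with positive partial transpose across every cut. This yields a positive Gaussian map on two modes that is indecomposable. It also shows that local Gaussian noise destroys all distillable entanglement strictly before the entanglement breaking threshold, regardless of the energy of the input. The proof is an induction on scales, which combines a rotation symmetry of the problem with a splitting lemma for plurisubharmonic functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Gaussian maps act on the characteristic function of a bosonic state by a linear change of variables and a Gaussian factor. In operator algebra they appear as quasi-free maps of the canonical commutation relations, and in quantum information theory they describe loss, amplification and thermal noise. It has been known since the 1970s that their complete positivity amounts to a matrix inequality \cite{DVV}.

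Their positivity is much less understood. Giedke and Cirac \cite{GC} and De Palma, Mari, Giovannetti and Holevo \cite{DMGH} study the maps that are positive on \emph{Gaussian} states. This is a strictly weaker property, as phase space dilations show \cite{BW}, and it is remarked in \cite{DMGH} that positivity on all states is hard to read off from the parameters. The families for which positivity has been determined contain no new positive maps. Without noise, the change of variables must be symplectic or antisymplectic \cite{DP}, and positive scaling maps of $s$-ordered quasiprobabilities are completely positive \cite{ISS}. This leaves the following question:
\begin{quote}
Is every positive Gaussian map a channel, up to a transposition?
\end{quote}

The question is closely tied to entanglement distribution. Let $\Phi_{\kappa,\mu}$ be the one-mode channel with gain $\kappa$ and noise $\mu$, and send both halves of a two-mode state through it. The output is separable for all Gaussian inputs as soon as $\mu\ge 1/2$, but non-Gaussian inputs can do better \cite{SIS,FZ,FT}. Filippov and Ziman \cite{FZ} found inputs whose entanglement survives, and is detected by the partial transpose, for all $\mu<\frac12\sqrt{\kappa^2+1}$. On the other hand, the channel is entanglement breaking exactly for $\mu\ge\frac12(\kappa+1)$ \cite{Holevo}. To our knowledge, it was not known whether better and better inputs keep a non-positive partial transpose all the way up to this threshold. If they do not, then $\Phi_{\kappa,\mu}$ tensored with its transpose is a new positive Gaussian map.

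In this paper we prove that they do not. For any number of modes and any gain, there is an interval of noise levels below the entanglement breaking threshold in which every output has positive partial transpose across every cut (\cref{thm:ppt}). The answer to the above question is therefore negative. In fact, we obtain a positive Gaussian map on two modes that dominates no nonzero completely positive or completely copositive map (\cref{thm:indec}). Our result concerns the partial transpose, and hence distillable entanglement. We do not prove that the outputs are separable.

For matrix algebras, statements of this kind are known \cite{MZ,MRW}. There one can perturb an entanglement breaking map, because strict positivity on a compact set of states is an open condition. For Gaussian channels this argument needs a cutoff on the photon number, and the admissible perturbation depends on the cutoff. The whole difficulty is to remove this dependence.

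Our approach is the following. A matrix element of the partially transposed output is a Gaussian integral of two polynomials, in which one variance is slightly negative. We write it as the integral of a real density on a Euclidean space, and show that this density can only be negative where it is small compared to its surroundings. If this failed at some point, we could reproduce the density near that point by polynomials of smaller and smaller degree. At each step, potential theory shows that the two polynomials have moderate growth up to two mutually inverse Gaussian factors. These factors can be removed by a rigid motion of the density, so no loss accumulates. At bounded degree the perturbation argument applies and gives a contradiction.

We collect the background in \cref{sec:prelim}. \cref{sec:poly} contains the positivity theorem for polynomials and its proof. In \cref{sec:app} we apply it to Gaussian channels and positive maps, and in \cref{sec:outlook} we list the questions that remain.

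\section{Preliminaries}\label{sec:prelim}

Here we recall Gaussian maps (\cref{ssec:maps}) and subharmonic functions (\cref{ssec:sub}), and fix our conventions for Gaussian averages (\cref{ssec:averages}).

For $p,z\in\C^n$ we write $p\cdot z=\sum_jp_jz_j$. The Euclidean norm is $|z|$, and $\Ball(r)$ is the closed ball of radius $r$ around $0$. The letter $c$ denotes positive constants that depend only on $n$ and may change from line to line. For $I\subseteq\{1,\dots,n\}$, the vector $z^I$ arises from $z$ by conjugating the coordinates in $I$. A function is \emph{$I$-entire} if it is an entire function of $z^I$, and an \emph{$I$-polynomial} if it is a polynomial in $z^I$.

\subsection{Gaussian maps}\label{ssec:maps}

The Fock space of $n$ modes has the orthonormal basis $|m\rangle$, $m\in\mathbb N_0^n$, and contains the exponential vectors $e_p=\sum_m p^m|m\rangle/\sqrt{m!}$. We denote by $T$ the transposition in this basis, and by $T_I$ the partial transposition of the modes in $I$. A trace class operator $\rho$ has the characteristic function $\chi_\rho(z)=\operatorname{tr}(\rho D(z))$, where $D(z)$ is the displacement operator. The vacuum has $\chi(z)=e^{-|z|^2/2}$.

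\begin{definition}[Gaussian map]
A bounded linear map $P$ on the trace class operators is \emph{Gaussian} if
\[\chi_{P(\rho)}(z)=\chi_\rho(Xz)\,e^{-Q(z)}\]
for a real-linear map $X$ and a real quadratic form $Q$ on $\C^n$.
\end{definition}

Gaussian maps preserve the trace, and $T$ is Gaussian. A map $P$ is \emph{completely copositive} if $T\circ P$ is completely positive. It is \emph{decomposable} if it is the sum of a completely positive and a completely copositive map.

\begin{example}[Phase-insensitive channels]\label{ex:channel}
For $\kappa>0$ and $\mu\ge|\kappa-1|/2$, the one-mode channel $\Phi_{\kappa,\mu}$ acts by $\chi(z)\mapsto\chi(\sqrt\kappa z)e^{-\mu|z|^2}$. It is an attenuator for $\kappa<1$, an amplifier for $\kappa>1$, and adds classical noise for $\kappa=1$. We define its \emph{effective noise} as
\[\nu=\sqrt{\frac{4\mu^2-(\kappa-1)^2}{4\kappa}}.\]
The channel is entanglement breaking if and only if $\nu\ge1$ \cite{Holevo}, and the condition of \cite{FZ} quoted above reads $\nu<1/\sqrt2$. Coherent states are mapped to displaced thermal states, so with $N=\mu+(\kappa+1)/2$ we have
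\begin{equation}\label{eq:coherent}
\langle e_q,\Phi_{\kappa,\mu}(e_pe_p^*)e_q\rangle=\frac1N\exp\Big(|p|^2+|q|^2-\frac{|q-\sqrt\kappa p|^2}{N}\Big).
\end{equation}
\end{example}

\subsection{Subharmonic functions}\label{ssec:sub}

We use the following standard facts, see \cite{ABR,Hormander}. Subharmonic functions are never identically $-\infty$.
\begin{enumerate}[label=$(\roman*)$]
\item If $u\ne0$ is entire, then $\log|u|$ is plurisubharmonic, so its value at a point is at most its mean over any circle around that point in a complex line. Plurisubharmonic functions are subharmonic on $\R^{2n}$. Sums and exponentials of subharmonic functions are subharmonic.
\item If $\varphi$ is subharmonic near a ball, the Poisson integral of its boundary values is its least harmonic majorant inside the ball.
\item (Harnack's inequality) There is $c_0\ge1$, depending only on $n$, such that every harmonic $E\ge0$ in the interior of $\Ball(2r)$ satisfies $E(0)/c_0\le E\le c_0E(0)$ on $\Ball(r)$.
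\item A harmonic function of modulus at most $m$ on $\Ball(r)$ differs from its second order Taylor polynomial at $0$ by at most $cm(|z|/r)^3$ on $\Ball(r/2)$.
\end{enumerate}

\subsection{Gaussian averages}\label{ssec:averages}

Let $\Delta=\sum_j\partial_{z_j}\partial_{\bar z_j}$, and let $\gamma,\gamma'$ be independent complex Gaussian vectors with density $\pi^{-n}e^{-|z|^2}$. For a function $F(z,\bar z)$ that extends to an entire function of two independent vector variables, and for $s\ge0$, we set
\[e^{\pm s\Delta}F(z,\bar z)=\E\,F(z+\sqrt s\,\gamma,\ \bar z\pm\sqrt s\,\bar\gamma).\]
For an entire function $u$ of one variable and $s\in\C$, we set $e^{s\partial^2}u(z)=\E\,u(z+\sqrt{2s}\,\beta)$, where $\beta$ is a real standard Gaussian.

We apply these operators only to entire functions of growth $O(e^{B|\cdot|^2})$ with $B|s|$ small in terms of $n$. By dominated convergence, they then agree with their power series in the derivatives. In particular, for real $s,s'$ and $\xi\in\C^n$,
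\begin{equation}\label{eq:rules}
e^{s\Delta}e^{s'\Delta}=e^{(s+s')\Delta},\qquad
e^{s\Delta}\big(|e^{-\bar\xi\cdot z}|^2F\big)(0)=e^{s|\xi|^2}(e^{s\Delta}F)(-s\xi).
\end{equation}

\section{A positivity theorem for polynomials}\label{sec:poly}

Fix $n$ and $I\subseteq\{1,\dots,n\}$. A \emph{pair} $(u,v)$ consists of an entire function $u$ and an $I$-entire function $v$ on $\C^n$. It is a \emph{polynomial pair} if $u$ is a polynomial and $v$ is an $I$-polynomial. For $\alpha,\zeta\in\C^n$ we put
\[F_{u,v}(\alpha,\zeta)=|u(\alpha+\zeta)\,v(\alpha-\zeta)|^2,\]
and for a polynomial pair and $t>0$ we put
\[Z_t(u,v)=\big(e^{\Delta_\alpha-t\Delta_\zeta}F_{u,v}\big)(0,0).\]
The goal of this section is the following result.

\begin{theorem}[Positivity in all degrees]\label{thm:poly}
For every $n$ there is $t_n\in(0,1)$ such that $Z_t(u,v)\ge0$ for all $0<t\le t_n$, all $I$ and all polynomial pairs $(u,v)$.
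\end{theorem}

We first write $Z_t$ as the integral of a density (\cref{ssec:density}), and establish its symmetries (\cref{ssec:symmetries}) and three estimates (\cref{ssec:estimates}). We then prove a splitting lemma (\cref{ssec:splitting}) and carry out the induction on scales (\cref{ssec:descent}). There are only finitely many sets $I$, so we ignore the dependence of constants on $I$.

\subsection{The density of a pair}\label{ssec:density}

Let $K\ge4$ be a large parameter, which will be chosen in terms of $n$. We write $\sigma=1-1/K$, and always assume $0<t\le K^{-3}$.

\begin{definition}[Density]
For a pair $(u,v)$ let $H_{u,v}=e^{\Delta_\alpha/K-Kt\Delta_\zeta}F_{u,v}$. The \emph{density} of the pair is the function
\[W_{u,v}(x,y)=e^{-\sigma|x|^2-(K-1)|y|^2}\,H_{u,v}\big(\sigma x,\,(K-1)\sqrt t\,y\big)\]
on the Euclidean space $\Lambda=\C^n\times\C^n$, whose points we write as $\lambda=(x,y)$.
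\end{definition}

Written out as a Gaussian average,
\begin{equation}\label{eq:H}
H_{u,v}(\alpha,\zeta)=\E\Big[u(a+\xi)\,\overline{u(a-\xi)}\;v(b-\xi^\flat)\,\overline{v(b+\xi^\flat)}\Big],
\end{equation}
where $a=\alpha+\zeta+\gamma/\sqrt K$, $b=\alpha-\zeta+\gamma/\sqrt K$, $\xi=\sqrt{Kt}\,\gamma'$, and $\xi^\flat$ is $\xi$ with the signs of the coordinates in $I$ reversed. Replacing $\xi$ by $-\xi$ conjugates the integrand, so $H_{u,v}$ and $W_{u,v}$ are real. They can take negative values.

\begin{lemma}[Total mass]\label{lem:mass}
For a polynomial pair, $W_{u,v}$ is integrable and $\int_\Lambda W_{u,v}$ is a positive multiple of $Z_t(u,v)$.
\end{lemma}
\begin{proof}
The function $H_{u,v}$ is a polynomial in the real coordinates. By a change of variables, $\int W_{u,v}$ is a positive multiple of $(e^{\sigma\Delta_\alpha+(K-1)t\Delta_\zeta}H_{u,v})(0,0)$, which equals $Z_t(u,v)$ by \eqref{eq:rules}.
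\end{proof}

\subsection{Symmetries}\label{ssec:symmetries}

We now realize certain rigid motions of $\Lambda$ by operations that act separately on $u$ and on $v$. Call a pair \emph{elementary} if $u$ and $v$ are polynomials times exponentials of linear forms, in $z$ and in $z^I$ respectively. If $f=\sum_jf_j(z_j)$ is a sum of one-variable polynomials with $f_j(0)=0$, we let $f^\natural$ be the same sum with the terms $j\in I$ conjugated. This is an $I$-polynomial with the same real part as $f$.

For $q\in\C$ put $\delta=(1+t|q|^2)^{-1/2}$ and $\omega=\sqrt t\,q$. Define an operator on functions of one variable by
\begin{equation}\label{eq:S}
(S_qu)(z)=\delta^{1/2}\,\Big(e^{-t\bar q\delta^2\partial^2}\big(e^{-q(\cdot)^2/4}u\big)\Big)(\delta z),
\end{equation}
and a real-linear isometry of $\C^2$ by
\[O_q(x,y)=\delta\,(x-\bar\omega\bar y,\ y+\bar\omega\bar x).\]

\begin{lemma}[Rigid motions]\label{lem:sym}
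Let $(u,v)$ be an elementary pair.
\begin{enumerate}[label=$(\roman*)$]
\item\label{sym1} For $s\in\R$, the pair $(e^{-s}u,e^sv)$ has the same density. If $V$ is a unitary matrix that does not mix the coordinates in $I$ with the others, then $W_{u\circ V,v\circ V}(x,y)=W_{u,v}(Vx,Vy)$.
\item\label{sym2} For $(x,y)\in\Lambda$ let $\ell_\pm(z)=\frac12(\bar x\pm\bar y/\sqrt t)\cdot z$. The \emph{translated pair}
\begin{align*}
u'(z)&=e^{-\ell_+(z)+(|y|^2-|x|^2)/4}\,u(z+x-\sqrt t\,y),\\
v'(z)&=e^{-\ell_-^\natural(z)+(|y|^2-|x|^2)/4}\,v(z+x+\sqrt t\,y)
\end{align*}
is elementary and satisfies $W_{u',v'}(\lambda)=W_{u,v}(\lambda+(x,y))$.
\item\label{sym3} Let $q\in\C^n$, and let $K$ be large in terms of $n$ and $|q|$. Obtain $u'$ from $u$ by applying $S_{q_j}$ in each variable $z_j$. Obtain $v'$ from $v$ by applying $S_{-q_j}$ in $z_j$ for $j\notin I$, and $S_{-\bar q_j}$ in $\bar z_j$ for $j\in I$. The \emph{rotated pair} $(u',v')$ satisfies $W_{u',v'}=W_{u,v}\circ O$, where $O$ acts as $O_{q_j}$ on $(x_j,y_j)$.
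\end{enumerate}
\end{lemma}
\begin{proof}
Statement \ref{sym1} follows from the unitary invariance of $\Delta$. For \ref{sym2}, write $Z'(F)=(e^{\Delta_\alpha/K-Kt\Delta_\zeta}F)(0,0)$ and
\[(\mc T_{(x,y)}F)(\alpha,\zeta)=e^{|y|^2-|x|^2}\,\big|e^{-\bar x\cdot\alpha-\bar y\cdot\zeta/\sqrt t}\big|^2\,F(\alpha+x,\zeta-\sqrt t\,y).\]
By substitution, $\mc T_\lambda\mc T_{\lambda'}=\mc T_{\lambda+\lambda'}$ and $F_{u',v'}=\mc T_{(x,y)}F_{u,v}$. Moreover, \eqref{eq:rules} gives
\begin{equation}\label{eq:WT}
W_{u,v}(\lambda)=Z'(\mc T_\lambda F_{u,v}).
\end{equation}
This proves \ref{sym2}.

For \ref{sym3}, regard $F_{u,v}$ as an entire function of $\alpha,\zeta$ and of independent variables $\alpha^*,\zeta^*$ that replace $\bar\alpha,\bar\zeta$. In mode $j$, let $U$ be $S_{q_j}$ in the variable $\alpha_j+\zeta_j$ combined with $S_{-q_j}$ in the variable $\alpha_j-\zeta_j$. Let $\mc U$ act in each mode as $U$ on the unstarred variables, and as $U$ with $\bar q_j$ in place of $q_j$ on the starred ones. Then $F_{u',v'}=\mc UF_{u,v}$. This holds also for $j\in I$, where the unstarred variable is an argument of $\bar v$ instead of $v$. By \eqref{eq:WT} it suffices to show
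\[Z'\circ\mc U=Z'\qquad\text{and}\qquad\mc T_\lambda\,\mc U=\mc U\,\mc T_{O\lambda}.\]
It is enough to check these identities on exponentials of linear forms, since polynomial factors arise by differentiating with respect to the coefficients. Everything then factorizes over the modes, so we may take $n=1$.

A Gaussian integral gives $S_qe^{pz}=\delta^{-1/2}\exp(-qz^2/4+pz/\delta-t\bar qp^2)$, and hence
\begin{equation}\label{eq:U}
Ue^{p\alpha+r\zeta}=\delta^{-1}\exp\big(-q\alpha\zeta+(p\alpha+r\zeta)/\delta-t\bar q\,pr\big).
\end{equation}
Integrating first over $\gamma$ and then over $\gamma'$, we find
\begin{multline*}
Z'\Big(e^{-q\alpha\zeta-\bar q\alpha^*\zeta^*+(p\alpha+r\zeta+p^*\alpha^*+r^*\zeta^*)/\delta}\Big)\\
=\delta^2\exp\big(pp^*/K-Kt\,rr^*+t\bar q\,pr+tq\,p^*r^*\big).
\end{multline*}
So $Z'\circ\mc U$ and $Z'$ both send $e^{p\alpha+r\zeta+p^*\alpha^*+r^*\zeta^*}$ to $\exp(pp^*/K-Kt\,rr^*)$.

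Finally, $\mc T_\lambda$ acts on the unstarred variables as
\[\tau_\lambda f(\alpha,\zeta)=e^{-\bar x\alpha-\bar y\zeta/\sqrt t+(|y|^2-|x|^2)/2}f(\alpha+x,\zeta-\sqrt t\,y),\]
and on the starred ones as its conjugate. Put $(x',y')=O_q(x,y)$, and apply $\tau_{(x,y)}U$ and $U\tau_{(x',y')}$ to $e^{p\alpha+r\zeta}$ using \eqref{eq:U}. In the two exponents, the coefficients of $\alpha$ and $\zeta$ agree by the definition of $O_q$. The other terms agree because
\[x'+\bar\omega\bar y'=\frac x\delta,\qquad y'-\bar\omega\bar x'=\frac y\delta,\qquad
\frac{|y'|^2-|x'|^2}2-\bar\omega\bar x'\bar y'=\frac{|y|^2-|x|^2}2+\omega xy.\qedhere\]
\end{proof}

For small $t$, the operator $S_q$ is close to multiplication by $e^{-qz^2/4}$. So \cref{lem:sym} lets us move a Gaussian factor from $u$ to $v$, at the price of a small correction, while the density only undergoes a rigid motion. The operators $S_q$ are complex metaplectic operators, see \cite{Folland} for background.

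\subsection{Growth estimates}\label{ssec:estimates}

For $B,R\ge1$ let $\mc E(B,R)$ be the set of pairs with
\[|u(z)|,\,|v(z)|\le e^{B(R^2+|z|^2)}\qquad\text{for all }z\in\C^n.\]
It is essential that $K$ does not depend on $R$ in the next lemma.

\begin{lemma}[Estimates for the density]\label{lem:est}
Let $K$ be large in terms of $n$ and $B$, and let $(u,v)\in\mc E(B,R)$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{est1} $|W_{u,v}(x,y)|\le2\exp\big(4BR^2+12B|x|^2-\tfrac34K|y|^2\big)$.
\item\label{est2} Let also $(\tilde u,\tilde v)\in\mc E(B,R)$. Suppose that on $\Ball(2R)$ all four functions have modulus at most $m$, and $|u-\tilde u|,|v-\tilde v|\le d$. Then
\[|W_{u,v}(\lambda)-W_{\tilde u,\tilde v}(\lambda)|\le4m^3d+e^{-R^2}\qquad\text{for }|\lambda|\le R/2.\]
\item\label{est3} $W_{u,v}(\lambda)\ge-c\,e^{36BR^2}\sqrt{Kt}$ for $|\lambda|\le R/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
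Let $\Gamma=(|\gamma|+|\gamma'|)/\sqrt K$, and take $K$ so large that $\E\,e^{(20B+3)\Gamma^2}\le2$. The four arguments in \eqref{eq:H} have norm at most $|\alpha|+|\zeta|+\Gamma$. At the point where $H_{u,v}$ is evaluated in the definition of $W_{u,v}$, we have $|\alpha|\le|x|$ and $|\zeta|^2\le|y|^2/K$.

For \ref{est1}, we obtain $|H_{u,v}|\le2\exp(4BR^2+12B|\alpha|^2+12B|\zeta|^2)$. It remains to note that $K-1-12B/K\ge\frac34K$ for large $K$.

In \ref{est2} and \ref{est3} we have $|\alpha|+|\zeta|\le R$. On the event $\Gamma\le R$, the integrands in \eqref{eq:H} for the two pairs differ by at most $4m^3d$. On the event $\Gamma>R$, each has modulus at most $e^{20B\Gamma^2}\le e^{-3R^2}e^{(20B+3)\Gamma^2}$. So this event contributes at most $4e^{-3R^2}\le e^{-R^2}$, which proves \ref{est2}.

For \ref{est3}, the integrand in \eqref{eq:H} is nonnegative if $\xi$ is replaced by $0$. By Cauchy's estimate on discs of radius one, this replacement changes it by at most
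\[4|\xi|\exp\big(4B(R^2+(R+\Gamma+1)^2)\big)\le4\sqrt{Kt}\,|\gamma'|\,e^{36BR^2+8B\Gamma^2}.\]
Now take the expectation and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Splitting a bound on a product}\label{ssec:splitting}

The density controls the product $|uv|$, whereas \cref{lem:est} needs bounds on each factor. The next lemma closes this gap. It can be seen as a local counterpart of Hadamard's factorization theorem for entire functions of order two \cite{Levin}.

Let $\mc H$ be the space of real parts of holomorphic polynomials of degree at most two that contain no monomial $z_jz_k$ with $j\in I$ and $k\notin I$. These are the real polynomials of degree at most two that are pluriharmonic both in $z$ and in $z^I$.

\begin{lemma}[Splitting]\label{lem:split}
There is $C_0\ge1$, depending only on $n$, such that for every $M\ge1$ there is $r\in(0,1)$ with the following property. Let $\varphi$ be plurisubharmonic in $z\in\C^n$, let $\psi$ be plurisubharmonic in $z^I$, and assume
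\[\varphi\le M,\qquad\psi\le M,\qquad\varphi+\psi\le r^2+|z|^2\qquad\text{on }\Ball(1).\]
Then there is $h\in\mc H$, with coefficients bounded in terms of $n$ and $M$, such that
\[\varphi-h\le C_0r^2\qquad\text{and}\qquad\psi+h\le C_0r^2\qquad\text{on }\Ball(r).\]
\end{lemma}

The point is that $C_0$ does not depend on $M$.

\begin{proof}
Put $r_j=4^{-j}$, choose $k\ge1$ with $Mr_k\le1$, and set $\varrho=r_k/4$. We take $r=\vartheta\varrho$, where $\vartheta\in(0,1)$ depends only on $n$ and is specified below.

\emph{A harmonic separator.} Let $m_0=2M$ and $m_j=5r_j^2$ for $j\ge1$. For $0\le j\le k$ we construct functions $G_j$, harmonic near $\Ball(r_j)$, with
\[\varphi\le G_j\qquad\text{and}\qquad\psi\le m_j-G_j\qquad\text{on }\Ball(r_j).\]
Start with $G_0=M$. Given $G_j$, let $\hat\varphi,\hat\psi$ be the Poisson integrals of $\varphi,\psi$ on $\Ball(2r_{j+1})$. Then $\hat\varphi+\hat\psi\le r^2+4r_{j+1}^2\le m_{j+1}$, and the harmonic functions
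\[E=G_j-\hat\varphi,\qquad E'=m_j-G_j-\hat\psi\]
are nonnegative. Let $\theta$ be the largest number in $[0,1]$ with $\theta(E+E')(0)\le c_0m_j$, and put $G_{j+1}=G_j-\theta E$. Then $G_{j+1}\ge\hat\varphi\ge\varphi$.

If $\theta=1$, then $G_{j+1}=\hat\varphi$ and $\psi\le\hat\psi\le m_{j+1}-G_{j+1}$. If $\theta<1$, Harnack's inequality gives $\theta(E+E')\ge m_j$ on $\Ball(r_{j+1})$, and there
\[\psi\le\hat\psi\le m_j-G_j-\theta E'\le-G_j+\theta E=-G_{j+1}.\]
This completes the construction. In both cases, Harnack's inequality also gives $0\le G_j-G_{j+1}\le c_0^2m_j$ on $\Ball(r_{j+1})$.

\emph{A quadratic separator.} Let $P$ be the second order Taylor polynomial of $G_k$ at $0$. It is harmonic, and its coefficients are bounded in terms of $n$ and $M$. Applying the Taylor estimate from \cref{ssec:sub} to each difference $G_j-G_{j+1}$, we get on $\Ball(2\varrho)$
\[|G_k-P|\le c\sum_{j=0}^{k-1}m_j\Big(\frac{r_k}{r_j}\Big)^3\le c\,(Mr_k^3+r_k^2)\le c\varrho^2.\]
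Hence
\begin{equation}\label{eq:P}
\varphi\le P+c\varrho^2\qquad\text{and}\qquad\psi\le-P+c\varrho^2\qquad\text{on }\Ball(2\varrho).
\end{equation}

\emph{A separator in $\mc H$.} In the space of harmonic real quadratic forms, fix a complement $\mc N$ of those that lie in $\mc H$. For $Q\in\mc N$ let $\|Q\|=\max_{\Ball(1)}|Q|$. Call a unit circle around $0$ \emph{of the first kind} if it lies in a complex line for the coordinates $z$, and \emph{of the second kind} if it lies in one for $z^I$.

Since $Q$ is harmonic, its means over $n$ mutually orthogonal circles of the same kind add up to zero. So if all its means of the first kind are nonnegative and all its means of the second kind are nonpositive, then they all vanish. In that case $Q\in\mc H$, and hence $Q=0$. By compactness of the unit sphere of $\mc N$, there is thus $\vartheta\in(0,1)$ such that every $Q\in\mc N$ has
\begin{enumerate}[label=(\alph*)]
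\item mean at most $-2\vartheta^2\|Q\|$ on some circle of the first kind, or
\item mean at least $2\vartheta^2\|Q\|$ on some circle of the second kind.
\end{enumerate}
Write $P=h_1+Q$ with $h_1\in\mc H$ and $Q\in\mc N$. In case (a), average the first inequality in \eqref{eq:P} over that circle, scaled by $\varrho$ and centered at a point of $\Ball(r)$. This gives $\varphi\le P-2r^2\|Q\|+c\varrho^2$ on $\Ball(r)$. As $|Q|\le r^2\|Q\|$ there, the function $h=h_1-r^2\|Q\|$ satisfies $\varphi-h\le c\varrho^2$ and $\psi+h\le c\varrho^2$ on $\Ball(r)$. In case (b), average the second inequality instead and take $h=h_1+r^2\|Q\|$. Since $c\varrho^2=c\vartheta^{-2}r^2$, the lemma follows.
\end{proof}

\subsection{Induction on scales}\label{ssec:descent}

We now follow a negative value of the density down to bounded scale. Zooming in and correcting the frame at each scale is a scheme familiar from elliptic regularity theory, see for example \cite{CC}.

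Let us first fix the constants. With $C_0$ from \cref{lem:split}, put
\[C=40000\,C_0+1,\qquad B=10C,\qquad M=6B,\qquad A=2\int_\Lambda e^{-|\lambda|}\,d\lambda.\]
Let $r$ be given by \cref{lem:split} for this $M$, and let $\varepsilon=r/2000$. All these numbers depend only on $n$. The remaining parameters are chosen in this order: $K$ is large in terms of $n$, then $R_0\ge400/r$ is large in terms of $n$ and $K$, and finally $t$ is small in terms of $n$, $K$ and $R_0$.

\begin{definition}[Model]
Let $W_0\colon\Lambda\to\R$ be continuous with
\begin{equation}\label{eq:W0}
W_0(0)=-1\qquad\text{and}\qquad\int_\Lambda|W_0(\lambda)|\,e^{-|\lambda|}\,d\lambda\le A.
\end{equation}
A \emph{model of $W_0$ at scale $R\ge2$} is a polynomial pair $(u,v)\in\mc E(B,R)$ together with an isometry $g$ of $\Lambda$, such that $|g(0)|\le R/4$ and
\[|W_{u,v}(g(\lambda))-W_0(\lambda)|\le1/R\qquad\text{for }|\lambda|\le R/4.\]
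\end{definition}

\begin{proposition}[Descent]\label{prop:descent}
If $W_0$ has a model at a scale $R\ge R_0$, then it has a model at the scale $R'=rR/200$.
\end{proposition}
\begin{proof}
Let $(u,v)$ and $g$ be the given model, and write $g(0)=(x_0,y_0)$. We construct pairs $(u_i,v_i)$, whose densities we denote by $W_i$.

\emph{Step 1: Centering.} Let $(u_1,v_1)$ be the pair translated by $(x_0,0)$, so that $W_1(\lambda)=W_{u,v}(\lambda+(x_0,0))$. Since $|x_0|\le R/4$, the formulas in \cref{lem:sym}\ref{sym2} show that $(u_1,v_1)\in\mc E(3B,R)$. We have $|W_1(0,y_0)|\ge1/2$, so neither $u_1$ nor $v_1$ is zero. \cref{lem:est}\ref{est1} gives $\frac34K|y_0|^2\le12BR^2+\log4$, and for large $K$ this implies
\begin{equation}\label{eq:y0}
|y_0|\le\varepsilon R=R'/10.
\end{equation}
Consequently, if $|\lambda|\le R/8$, then $\lambda+(x_0,0)$ lies within $R/4$ of $g(0)$. By \eqref{eq:W0}, and since $R_0$ is large,
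\begin{equation}\label{eq:L1}
\int_{|\lambda|\le R/8}|W_1|\le Ae^{R/4}+cR^{4n}\le e^R.
\end{equation}

\emph{Step 2: Bounding the product.} We claim that
\begin{equation}\label{eq:product}
|u_1(\alpha)v_1(\alpha)|^2\le e^{4|\alpha|^2+2\varepsilon^2R^2}\qquad\text{for }|\alpha|\le R/20.
\end{equation}
The function $|u_1v_1|^2$ is subharmonic. So for every $\alpha'$ we have, by \eqref{eq:rules},
\[|u_1v_1|^2(\alpha')\le\big(e^{\Delta/K}|u_1v_1|^2\big)(\alpha')=\int H_{u_1,v_1}(\alpha',\zeta)\,\frac{e^{-|\zeta|^2/(Kt)}}{(\pi Kt)^n}\,d\zeta.\]
Average this over $|\alpha'-\alpha|\le1$, use subharmonicity again, and substitute $\alpha'=\sigma x$ and $\zeta=(K-1)\sqrt t\,y$. Since $(K-1)-(K-1)^2/K=\sigma$, we obtain
\[|u_1v_1|^2(\alpha)\le cK^n\int_{|\sigma x-\alpha|\le1}\int_{\C^n}|W_1(x,y)|\,e^{\sigma|x|^2+\sigma|y|^2}\,dy\,dx.\]
In the domain of integration, $|x|\le R/9$ and $\sigma|x|^2\le4|\alpha|^2+4$. By \eqref{eq:L1}, the part of the integral with $|y|\le\varepsilon R$ is at most $\exp(4|\alpha|^2+4+\varepsilon^2R^2+R)$. On the rest, \cref{lem:est}\ref{est1} bounds the integrand by $2\exp(13BR^2-K|y|^2/2)$. This part is therefore at most $c\exp(13BR^2-K\varepsilon^2R^2/4)\le c$ for large $K$. As $R_0$ is large in terms of $K$, \eqref{eq:product} follows.

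\emph{Step 3: Splitting.} The functions
\[\varphi(z)=R^{-2}\log|u_1(Rz/20)|,\qquad\psi(z)=R^{-2}\log|v_1(Rz/20)|\]
satisfy the hypotheses of \cref{lem:split}, by Step 1 and \eqref{eq:product}. For the resulting $h$, write
\[R^2h(20z/R)=s+\Re\big(p\cdot z+Q(z)\big),\]
with $s\in\R$ and a holomorphic quadratic form $Q$. We have $|s|\le cR^2$ and $|p|\le cR$. The form $Q$ does not mix the coordinates in $I$ with the others. By Takagi's factorization in each of the two blocks and \cref{lem:sym}\ref{sym1}, we may assume $Q(z)=\frac14\sum_jq_jz_j^2$ with $|q|\le c$. This change of coordinates preserves \eqref{eq:y0}. Put $f(z)=p\cdot z+Q(z)$ and
\[u_2=e^{-s-f}u_1,\qquad v_2=e^{s+f^\natural}v_1.\]
Since $rR/20=10R'$ and $C_0r^2R^2=(C-1)R'^2$, we have
\begin{equation}\label{eq:u2}
|u_2|,\,|v_2|\le e^{(C-1)R'^2}\qquad\text{on }\Ball(10R').
\end{equation}
Moreover $(u_2,v_2)\in\mc E(B_2,R')$ for some $B_2\ge B$ that depends only on $n$.

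\emph{Step 4: Moving the density.} The pair $(u_2,v_2)$ has the right size but not the right density. So instead we take $(e^{-s}u_1,e^sv_1)$, translate it by $(0,2\sqrt t\,\bar p)$, rotate it by $q$, and call the result $(u_3,v_3)$. By \cref{lem:sym} there is an isometry $g'$ with $W_3\circ g'=W_{u,v}\circ g$. By \eqref{eq:y0}, for small $t$,
\[|g'(0)|\le|y_0|+2\sqrt t\,|p|\le R'/4.\]
We now compare $u_3$ with $u_2$. Let $\beta$ be a standard Gaussian vector in $\R^n$, let $\delta_j=(1+t|q_j|^2)^{-1/2}$, and put $w_j=\delta_jz_j+(-2t\bar q_j\delta_j^2)^{1/2}\beta_j$. From \eqref{eq:S} and \cref{lem:sym}\ref{sym2},
\[u_3(z)=\prod_j\delta_j^{1/2}\;\E\Big[e^{Q(w-2t\bar p)-Q(w)-t|p|^2}\,u_2(w-2t\bar p)\Big].\]
This has the form $u_3(z)=\E[e^{L}u_2(z+D)]$, where, with $\eta=c\sqrt t$,
\[|D|\le\eta\,(R'+|z|+|\beta|),\qquad|L|\le\eta\,(R'+|z|+|\beta|)^2.\]
The same holds for $v_3$ and $v_2$ in the coordinates $z^I$, with $(p,q)$ replaced by $(-p^I,-q^I)$.

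For small $t$, the modulus of the integrand is at most $\exp\big(\frac52B_2(R'^2+|z|^2)+c\eta|\beta|^2\big)$, and hence $(u_3,v_3)\in\mc E(3B_2,R')$. Now let $|z|\le8R'$. On the event $|\beta|\le\eta^{-1/4}R'$ we have $|D|\le2R'$ and $|L|\le R'^2/2$ for small $t$. By \eqref{eq:u2}, this event contributes at most $e^{(C-1/2)R'^2}$. Its complement contributes at most $c\exp\big((195B_2-\eta^{-1/2}/8)R'^2\big)\le1$. Therefore
\begin{equation}\label{eq:u3}
|u_3|,\,|v_3|\le e^{CR'^2}\qquad\text{on }\Ball(8R').
\end{equation}
None of these smallness conditions on $t$ depends on $R$.

\emph{Step 5: Truncating.} Let $u_4,v_4$ be the Taylor polynomials of $u_3,v_3$ of degree less than $k=\lceil8CR'^2\rceil$. By \eqref{eq:u3} and Cauchy's estimate on complex lines, the homogeneous parts of degree $j$ have modulus at most $e^{CR'^2}(|z|/(8R'))^j$. Using $k\le9CR'^2$ and $\max(1,a)\le e^{a^2}$, we get
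\[|u_4(z)|,\,|v_4(z)|\le k\exp\Big(CR'^2+\frac{k|z|^2}{64R'^2}\Big)\le e^{10C(R'^2+|z|^2)}.\]
So $(u_4,v_4)\in\mc E(B,R')$. The same bound on the homogeneous parts shows that \cref{lem:est}\ref{est2} applies in $\mc E(3B_2,R')$ with $m=2e^{CR'^2}$ and $d=2\cdot4^{-k}e^{CR'^2}$. It gives
\[|W_3(\lambda)-W_4(\lambda)|\le64\,e^{4CR'^2}4^{-k}+e^{-R'^2}\le2e^{-R'^2}\qquad\text{for }|\lambda|\le R'/2.\]
If $|\lambda|\le R'/4$, then $|g'(\lambda)|\le R'/2$. Since $R'\ge2$, we conclude
\[|W_4(g'(\lambda))-W_0(\lambda)|\le1/R+2e^{-R'^2}\le1/R'.\]
Thus $(u_4,v_4)$ and $g'$ form a model at scale $R'$.
\end{proof}

We can now finish the argument.

\begin{proof}[Proof of \cref{thm:poly}]
Let $W$ be the density of a polynomial pair $(u,v)$. We claim that for every $\lambda_0\in\Lambda$,
\begin{equation}\label{eq:local}
W(\lambda_0)\ge-\frac1A\int_\Lambda|W(\lambda)|\,e^{-|\lambda-\lambda_0|}\,d\lambda.
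\end{equation}
Suppose that this fails at $\lambda_0$. After rescaling $u$ we may assume $W(\lambda_0)=-1$, and then $W_0=W(\lambda_0+\,\cdot\,)$ satisfies \eqref{eq:W0}. The pair $(u,v)$, with the translation by $\lambda_0$, is a model of $W_0$ at every sufficiently large scale. Applying \cref{prop:descent} finitely many times, we reach a model $(\tilde u,\tilde v),\tilde g$ at a scale between $2$ and $R_0$. By \cref{lem:est}\ref{est3},
\[-\tfrac12\ge W_{\tilde u,\tilde v}(\tilde g(0))\ge-c\,e^{36BR_0^2}\sqrt{Kt},\]
which is false for small $t$. This proves \eqref{eq:local}.

Integrating \eqref{eq:local} over the set where $W<0$ shows that the negative part of $W$ has integral at most $\frac12\int|W|$. Hence $\int W\ge0$, and $Z_t(u,v)\ge0$ by \cref{lem:mass}.
\end{proof}

\section{Applications to Gaussian maps}\label{sec:app}

We now return to Fock space. We first read \cref{thm:poly} as a statement about local Gaussian noise (\cref{ssec:noise}), and then construct indecomposable Gaussian maps (\cref{ssec:indec}).

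\subsection{Local Gaussian noise}\label{ssec:noise}

Let $\Phi=\Phi_{\kappa,\mu}$ have effective noise $0<\nu<1$, and put $t=(1-\nu)/(1+\nu)$. With $N$ as in \cref{ex:channel}, we have $(N-\kappa)(N-1)=\kappa\nu^2$, and both factors are positive. Define $s_1,s_2>0$ by $(1-t)s_1^2=1-\kappa/N$ and $(1-t)s_2^2=1-1/N$. Then $(1+t)s_1s_2=\sqrt\kappa/N$, and \eqref{eq:coherent} becomes
\begin{equation}\label{eq:kernel}
\langle e_q,\Phi(e_pe_p^*)e_q\rangle=\frac1N\exp\big(|s_1p+s_2q|^2-t|s_1p-s_2q|^2\big).
\end{equation}

\begin{theorem}[Positive partial transposes below the threshold]\label{thm:ppt}
For every $n$ there is $\nu_n\in(0,1)$ such that the following holds. If $\Phi=\Phi_{\kappa,\mu}$ has effective noise $\nu\ge\nu_n$, then
\[T_I\big(\Phi^{\otimes n}(\rho)\big)\ge0\]
for every $n$-mode state $\rho$ and every $I\subseteq\{1,\dots,n\}$.
\end{theorem}
\begin{proof}
Take $\nu_n=(1-t_n)/(1+t_n)$. For $\nu\ge1$ the channel is entanglement breaking and the claim is clear, so assume $\nu_n\le\nu<1$. Then $0<t\le t_n$. To vectors $\psi=\sum_m\psi_m|m\rangle$ and $\phi=\sum_m\phi_m|m\rangle$ associate the pair
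\[u(z)=\sum_m\psi_m\frac{(s_1z)^m}{\sqrt{m!}},\qquad v(z)=\sum_m\phi_m\frac{(s_2z^I)^m}{\sqrt{m!}}.\]
We claim that, for finitely supported $\psi$ and $\phi$,
\begin{equation}\label{eq:link}
\big\langle\phi,T_I\big(\Phi^{\otimes n}(\psi\psi^*)\big)\phi\big\rangle=N^{-n}Z_t(u,v).
\end{equation}
Indeed, take first $\psi=e_p$ and $\phi=e_q$. Then $T_I(e_qe_q^*)=e_{q^I}e_{q^I}^*$ and
\[F_{u,v}(\alpha,\zeta)=\big|e^{(s_1p+s_2q^I)\cdot\alpha+(s_1p-s_2q^I)\cdot\zeta}\big|^2.\]
The definition of $Z_t$ makes sense for this pair, and by \eqref{eq:kernel} both sides of \eqref{eq:link} equal $N^{-n}\exp(|s_1p+s_2q^I|^2-t|s_1p-s_2q^I|^2)$. Comparing Taylor coefficients in $p,\bar p,q,\bar q$ proves the claim.

By \cref{thm:poly}, \eqref{eq:link} is nonnegative. Its left side is continuous in $\psi$ and $\phi$, because $T_I$ preserves the Hilbert--Schmidt norm. So it is nonnegative for all vectors, and the statement for mixed states follows by linearity and continuity.
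\end{proof}

States with positive partial transpose cannot be distilled \cite{HHH98}. So if $\nu_2\le\nu<1$, no two-mode source placed between two such channels delivers distillable entanglement, whatever its energy. Yet each channel on its own preserves distillable entanglement with a noiseless reference, as the next remark shows.

\begin{remark}[Dependence on the number of modes]\label{rem:modes}
No $\nu<1$ works for all $n$. Adding noise preserves the conclusion of \cref{thm:ppt}, so we may assume $\nu>0$. Compress the input and output of $\Phi$ to the span of $|0\rangle$ and $|1\rangle$. By \eqref{eq:kernel}, the partial transpose of the resulting Choi matrix has a principal minor equal to a positive multiple of $(1-t)^2-(1+t)^2<0$. This two-qubit state is therefore distillable \cite{HHH97}. As in \cite{MRW}, it follows that the identity map on a qubit is a limit of sums of maps $\rho\mapsto Y\Phi^{\otimes m}(X\rho X^*)Y^*$. If $\Phi^{\otimes m}\otimes(T\circ\Phi)^{\otimes m}$ were positive for all $m$, the partial transposition of two qubits would be positive too.
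\end{remark}

\subsection{Indecomposable Gaussian maps}\label{ssec:indec}

We can now answer the question from the introduction.

\begin{theorem}[An indecomposable positive Gaussian map]\label{thm:indec}
Let $\Phi=\Phi_{\kappa,\mu}$ have effective noise $\nu_2\le\nu<1$. Then
\[P=\Phi\otimes(T\circ\Phi)\]
is a positive Gaussian map on two modes. If $\Psi$ is completely positive or completely copositive and $P-\Psi$ is positive, then $\Psi=0$. In particular, $P$ is not decomposable. If moreover $\nu\ge\nu_{2m}$, then $P^{\otimes m}$ is positive.
\end{theorem}
\begin{proof}
We have $P=T_{\{2\}}\circ(\Phi\otimes\Phi)$. So $P$ is positive by \cref{thm:ppt}, and the same theorem with $n=2m$ gives the last statement. The partial transposition preserves the diagonal, so $P$ maps states to states and is bounded on the trace class. It is Gaussian because $\Phi$ and $T$ are.

Let $\Psi$ be completely positive with $P-\Psi$ positive, and let $Y$ be a Kraus operator of $\Psi$. The function $w(p,q)=\langle e_{\bar q},Ye_p\rangle$ is entire on $\C^2\times\C^2$, and
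\[|w(p,q)|^2\le\langle e_{\bar q},P(e_pe_p^*)e_{\bar q}\rangle
=\langle e_{\bar q_1},\Phi(e_{p_1}e_{p_1}^*)e_{\bar q_1}\rangle\,\langle e_{q_2},\Phi(e_{p_2}e_{p_2}^*)e_{q_2}\rangle.\]
Consider a complex line on which $p_1$, $q_1$ and $s_1p_2+s_2q_2$ are constant. By \eqref{eq:kernel} and $t>0$, the right side tends to zero at infinity along this line, so $w$ vanishes on it by Liouville's theorem. These lines cover $\C^4$. Hence $Y=0$, and so $\Psi=0$. If $\Psi$ is completely copositive, apply the same argument to $T\circ\Psi$ and $T\circ P=(T\circ\Phi)\otimes\Phi$, with the two modes exchanged.
\end{proof}

\begin{remark}[Two modes are necessary]
Consider a positive Gaussian map from one mode to one mode. In the conventions of \cite{DMGH}, it acts on covariance matrices by $V\mapsto XVX^{\mathrm T}+Y$, where $Y\ge0$. It is shown there that positivity on Gaussian states forces $\sqrt{\det Y}\ge1-|\det X|$, and that complete positivity is equivalent to $\sqrt{\det Y}\ge|1-\det X|$. If $|\det X|>1$, the adjoint map is a positive multiple of the Gaussian map with parameters $X^{-1}$ and $X^{-1}YX^{-\mathrm T}$. Its positivity gives $\sqrt{\det Y}\ge|\det X|-1$. Thus $\sqrt{\det Y}\ge\big|1-|\det X|\big|$ in all cases, and the map is completely positive or completely copositive, according to the sign of $\det X$.
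\end{remark}

\section{Conclusion and outlook}\label{sec:outlook}

We have shown that positive Gaussian maps on two modes need not be channels or transposed channels, and need not even be decomposable (\cref{thm:indec}). The reason is that, on any fixed number of modes, local Gaussian noise makes all partial transposes positive before it breaks entanglement (\cref{thm:ppt}).

Three questions remain. The first is whether the outputs in \cref{thm:ppt} are separable for some $\nu<1$, that is, whether the channel is locally entanglement annihilating in the sense of \cite{MZ}. One would have to replace $|v|^2$ by the symbol of an arbitrary entanglement witness. The function $h$ in \cref{lem:split} could then couple the modes, and the corresponding rotations do not preserve witnesses.

The second is the optimal value of $\nu_n$. Our constants are very close to $1$, and we have not tried to compute them. By \cite{FZ} and \cref{rem:modes}, the optimal values for $n\ge2$ are at least $1/\sqrt2$ and tend to $1$. A description of all positive Gaussian maps would in particular have to determine them.

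The third is whether some map that is neither completely positive nor completely copositive has only positive tensor powers \cite{MRW}. Our maps achieve this for any prescribed number of factors, but by \cref{rem:modes} none of them achieves it for all.

\end{document}
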